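\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
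\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The centre of the restricted rational Cherednik algebra at singular parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the centre of the restricted rational Cherednik algebra of $S_n\wr\Z/\ell\Z$ without assuming that the Calogero--Moser space is smooth. Suppose that the parameter is non-zero on transpositions. Then the centre is a square-zero extension of the image of the centre of the unrestricted algebra, and we give generators and relations for this extension. The generators are attached to the symplectic leaves, and their number is found by counting $0$--$1$ matrices. The proof computes the cocentre of the unrestricted algebra, and shows that an element is a sum of commutators exactly when its trace vanishes on every simple module. We also obtain the dimension of the centre at every parameter.
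\end{abstract}
\maketitle

\section{Introduction}

Let $H_c(W)$ be the rational Cherednik algebra of a complex reflection group $W$ at $t=0$ \cite{EG}. Its centre $Z$ is the coordinate ring of the Calogero--Moser space $X$. The restricted algebra $\Hb_c(W)$ is a quotient of dimension $|W|^3$ \cite{Go}, in which the image $\Zb$ of $Z$ has dimension $|W|$. If $X$ is smooth then $\Hb_c(W)$ is a matrix algebra over $\Zb$, so that $\Zb$ is the whole centre. This is the setting of Hird \cite{Hi}, who studies the centre for $W_n=S_n\wr\Z/\ell\Z$ along a line of smooth parameters, using Young diagrams and the Wronski map.

The parameters with non-trivial Calogero--Moser families are the singular ones. They include the Weyl group of type $B$ with equal parameters. At these parameters the blocks of $\Hb_c(W_n)$ are known \cite{GM,Mar}, and so are the symplectic leaves of $X$ and their transverse slices \cite{Mak,BMS}. However, there are central elements that do not come from $Z$, and we know of no earlier description of them. The main result of this paper finds them all.

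Let $\kappa$ be the value of $c$ on transpositions. When $\kappa\neq0$ the leaves of $X$ are indexed by a finite set $\D_n$ of dominant weights, whose least element $s$ labels the open leaf. The leaf labelled by $\lambda$ has codimension $2m(\lambda)$. Write $X_\lambda$ for its closure and $I_\lambda\subset Z$ for the ideal of $X_\lambda$. In Section 2 we define $\D_n$, $m(\lambda)$ and certain integers $a(\lambda)$ by elementary rules.

\begin{thm}[Theorem \ref{main}]
If $\kappa\neq0$ there is an isomorphism of $\Zb$-algebras
\[
Z(\Hb_c(W_n))\cong
\frac{\Zb\,[\,u_{\lambda,i}\mid \lambda\in\D_n\setminus\{s\},\ 1\le i\le a(\lambda)\,]}
{(\,I_\lambda u_{\lambda,i},\ u_{\lambda,i}u_{\mu,j}\,)} .
\]
The quotient $\Zb/I_\lambda\Zb$ is the algebra $\Zb$ of the smaller group $W_{n-m(\lambda)}$, at another parameter.
\end{thm}

This reduces the centre to the algebra $\Zb$, which is the object studied in the smooth case. When $\kappa=0$ we do not determine the multiplication, but we do find the dimension. The dimension is therefore known for every $c$.

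\begin{thm}[Theorem \ref{dim}]
Let $E(q)=\sum_{r\ge0}\ell^r r!\,q^r$. Then
\[
\sum_{n\ge0}\dim Z(\Hb_c(W_n))\,q^n=
\begin{cases}
E(q)\sum_{\lambda}a(\lambda)q^{m(\lambda)}&\text{if }\kappa\ne0,\\[2pt]
E\big(\tfrac{q}{1-q}\big)\prod_{j\ge1}(1-q^j)^{-k}&\text{if }\kappa=0,
\end{cases}
\]
where $\ell-k$ is the number of distinct entries of the vector $h$ defined in \eqref{param}.
\end{thm}

The centre of a quotient is hard to compute from the algebra upstairs, but the cocentre commutes with central quotients. In Section 3 we use the symmetrising form to pass from one to the other. Most of the paper is then devoted to the following theorem. Its last statement is the analogue for $H_c(W_n)$ of Kazhdan's density theorem for $p$-adic groups \cite{Ka}.

\begin{thm}[Theorems \ref{gen} and \ref{cocentre}, Corollary \ref{density}]
Let $\kappa\ne0$ and $H=H_c(W_n)$. The $Z$-module $H/[H,H]$ is generated by the image of $\C W_n$. Locally in the analytic topology on $X$ it is isomorphic to
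\[
\bigoplus_{\lambda\in\D_n}\OO_{X_\lambda}^{\oplus a(\lambda)} .
\]
An element of $H$ lies in $[H,H]$ if and only if its trace vanishes on every simple $H$-module.
\end{thm}

The generators are found in Section 4. There we view traces as polynomial functions on a space of power series and examine them at a general point. This device was used by Etingof and Schedler for Poisson traces on symmetric powers \cite{ES}.

The relations come from geometry. The Procesi bundle \cite{BK,Lo} identifies the cocentre with the Hodge cohomology $\bigoplus_qH^q(\Xt,\Omega^q)$ of a resolution of $X$. A similar passage to coherent cohomology was used for the centre of the small quantum group by Bezrukavnikov and Lachowska \cite{BLa}. Section 5 recalls that $\Xt$ is locally modelled on cotangent bundles of flag varieties. In Section 6 we prove an identity for Atiyah classes which shows that Weyman's equations for nilpotent orbit closures \cite{We} annihilate the Brundan--Ostrik relations for Spaltenstein varieties \cite{BO}. In Section 7 we show that no other relations hold. The main theorems and some examples are in Section 8.

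Throughout, $\ell\geq2$ and cohomology has complex coefficients.

\section{Combinatorics and dominant weights}

This section defines the numbers that appear in the main theorems. Fix $s\in\C^\ell$. Let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis and $(\,,)$ the standard bilinear form.

Call $i$ and $j$ \emph{linked} if $s_i-s_j\in\Z$. List each linkage class as $J=(j_1,\dots,j_k)$ so that $s_{j_i}-s_{j_{i+1}}\ge0$, with equal entries listed in increasing order of index. The vectors $\epsilon_{j_i}-\epsilon_{j_{i+1}}$ are the \emph{simple roots}. Write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of simple roots, and call $\lambda$ \emph{dominant} if $(\lambda,\beta)\in\Z_{\geq0}$ for every simple root $\beta$.

\begin{defn}
Let $\D$ be the set of dominant $\lambda\ge s$, and put
\[
m(\lambda)=\tfrac12(\lambda,\lambda)-\tfrac12(s,s),\qquad \D_n=\{\lambda\in\D\mid m(\lambda)\le n\}.
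\]
\end{defn}

If $\lambda<\mu$ in $\D$ and $\beta=\mu-\lambda$, then $m(\mu)-m(\lambda)=(\lambda,\beta)+\frac12(\beta,\beta)$ is a positive integer. Hence $m$ is strictly increasing and $\D_n$ is finite.

For a composition $\mathbf d$ and a partition $\nu$, let $M(\mathbf d,\nu)$ be the number of $0$--$1$ matrices with row sums $\mathbf d$ and column sums $\nu$. To $\lambda\in\D$ and a class $J=(j_1,\dots,j_k)$ attach the composition and the partition
\begin{equation}\label{dnu}
\mathbf d^J=(s_{j_1}-\lambda_{j_k},\dots,s_{j_k}-\lambda_{j_k}),\qquad
\nu^J=(\lambda_{j_1}-\lambda_{j_k},\dots,\lambda_{j_k}-\lambda_{j_k})^T,
\end{equation}
where $T$ denotes the transpose.

\begin{defn}\label{atoms}
Put $N(\lambda)=\prod_JM(\mathbf d^J,\nu^J)$. The integers $a(\lambda)$, for $\lambda\in\D$, are defined recursively by
\[
\sum_{\mu\in\D,\ \mu\le\lambda}a(\mu)=N(\lambda).
\]
\end{defn}

In particular $a(s)=N(s)=1$. Theorem \ref{cocentre} will show that $a(\lambda)\ge0$.

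\begin{example}\label{exB}
Let $\ell=2$ and $s=(b,0)$ with $b\in\Z_{\ge0}$. Then $\D$ is the chain of weights $\lambda^k=(b+k,-k)$ with $k\geq0$. For $k\geq1$,
\[
m(\lambda^k)=k(k+b),\qquad N(\lambda^k)=\binom{b+2k}{k},\qquad
a(\lambda^k)=\binom{b+2k}{k}-\binom{b+2k-2}{k-1}.
\]
\end{example}

\begin{example}\label{ex1}
Suppose that linked entries of $s$ are equal. Then $\D_1\setminus\{s\}$ has one element $\lambda=s+\epsilon_{j_1}-\epsilon_{j_k}$ for each class of size $k\ge2$, and $N(\lambda)=k$. The sum of the $a(\lambda)$ over these elements is therefore $\ell$ minus the number of distinct entries of $s$.
\end{example}

\section{The centre and the cocentre}

Here we recall the algebras and express the centre of $\Hb_c$ through the cocentre of $H_c$.

Let $\Gamma$ be the group of $\ell$th roots of unity. It acts on $L=\C x\oplus\C y$ by $x\mapsto\gamma x$, $y\mapsto\gamma^{-1}y$, preserving the symplectic form with $\omega(x,y)=1$. The group $W=W_n=\Gamma^n\rtimes S_n$ acts on $V=L^{\oplus n}$. For $u\in L$ and $\gamma\in\Gamma$ we write $u_i$ and $\gamma_i$ for their copies in the $i$th place. The reflections of $W$ are the elements $(ij)\gamma_i\gamma_j^{-1}$, and the $\gamma_i$ with $\gamma\ne1$. A parameter $c$ takes the value $\kappa$ on the former and $c_\gamma$ on the latter. We use the same $c$ for all $n$.

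For a reflection $\sigma$, let $\omega_\sigma$ be the form that agrees with $\omega$ on $\mathrm{Im}(1-\sigma)$ and has kernel $V^\sigma$. The algebra $H=H_c(W)$ is the quotient of $T(V)\rtimes W$ by the relations
\begin{equation}\label{rel}
[v,v']=\sum_\sigma c(\sigma)\,\omega_\sigma(v,v')\,\sigma\qquad(v,v'\in V).
\end{equation}
Its centre $Z=Z_c(W)$ contains $P=\C[x_1,\dots,x_n]^W\otimes\C[y_1,\dots,y_n]^W$. Let $P_+$ be the augmentation ideal of $P$, and put
\[
X=\Spec Z,\qquad \Hb=\Hb_c(W)=H/P_+H,\qquad \Zb=\Zb_c(W)=Z/P_+Z .
\]
Choose $h\in\C^\ell$ and, if $\kappa\neq0$, define the vector $s$ of Section 2 by
\begin{equation}\label{param}
h_i-h_{i+1}=\sum_{\gamma\ne1}c_\gamma\gamma^i\quad(1\le i<\ell),\qquad s=\frac{2h}{\kappa\ell}.
\end{equation}

Let $e=|W|^{-1}\sum_ww$. We need three known facts.
\begin{enumerate}
\item[(H1)] Filter $H$ by $\deg V=1$ and $\deg W=0$. Then $\gr H=S(V)\rtimes W$ and $\gr Z=S(V)^W$. The ring $Z$ is a normal domain, free over $P$ of rank $|W|$. Multiplication by $e$ gives $Z\cong eHe$, and $H\cong\End_Z(He)$ \cite{EG}.
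\item[(H2)] The algebra $H$ is free over $P$, and there is a $P$-linear trace $\tau:H\to P$ for which $(g,g')\mapsto\tau(gg')$ is a perfect pairing \cite{BGS,BR}.
\item[(H3)] If $\Bbbk$ is a $P$-algebra that is an algebraically closed field, then every central idempotent of $H\otimes_P\Bbbk$ lies in $Z\otimes_P\Bbbk$. This is M\"uller's theorem, see \cite[Corollary 2.7]{BG1}.
\end{enumerate}

The \emph{cocentre} is the finitely generated $Z$-module $C=H/[H,H]$. We write $[g]$ for the class of $g\in H$, and $C'$ for the torsion submodule of $C$.

\begin{lem}\label{split}
We have $C=Z[e]\oplus C'$, and $Z[e]\cong Z$.
\end{lem}
\begin{proof}
By (H1), $H$ becomes a matrix algebra over the fraction field of $Z$, in which $e$ has rank one. The matrix trace maps $H$ into $Z$, because $Z$ is normal. The induced map $C\to Z$ sends $[e]$ to $1$. It is an isomorphism over the fraction field, so its kernel is $C'$.
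\end{proof}

For a commutative $P$-algebra $B$, let $\n(B)$ be the ideal of those $z\in Z(H\otimes_PB)$ with $ze=0$. Put $\n=\n(P/P_+)$.

\begin{prop}\label{dual}
We have $Z(H\otimes_PB)=(Z\otimes_PB)\oplus\n(B)$. The map $z\mapsto\tau(z\,\cdot)$ is an isomorphism of $Z$-modules $\n(B)\cong\Hom_P(C',B)$, natural in $B$. Moreover $\Zb^{\,*}\cong\Zb$ as $\Zb$-modules.
\end{prop}
\begin{proof}
The composite $Z\otimes_PB\to Z(H\otimes_PB)\to e(H\otimes_PB)e$ is an isomorphism by (H1), which gives the decomposition. By (H2), $z\mapsto\tau(z\,\cdot)$ identifies the central elements with the $B$-valued traces, that is, with $\Hom_P(C,B)$. For central $z$ we have $\tau(zeg)=\tau(z\,ege)$. Hence $ze=0$ if and only if $\tau(z\,\cdot)$ vanishes on $eHe=Ze$, and Lemma \ref{split} gives the second statement. Finally $\Zb\cong e\Hb e$ is a symmetric algebra, since $\Hb$ is one.
\end{proof}

\textbf{In Sections 4 to 7 we assume that $\kappa\neq0$.}

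\section{Generators of the cocentre}

The purpose of this section is to prove that $C$ is generated by the group algebra. Give $C$ the quotient filtration, so that $\gr C$ is a quotient of the cocentre of $S(V)\rtimes W$. For $f\in S(V)$ and $w\in W$ write $\langle fw\rangle$ for the class in $\gr C$. It is unchanged when $fw$ is conjugated by an element of $W$. Since $\langle vfw\rangle=\langle fwv\rangle=\langle w(v)fw\rangle$ for $v\in V$, it depends only on $f$ modulo the ideal generated by $(1-w)V$.

We first find some further relations. Put $\omega_\sigma(f\,dv\wedge dv')=f\,\omega_\sigma(v,v')$.

\begin{lem}\label{firstorder}
Let $w\in W$ and let $\alpha$ be a K\"ahler $1$-form of the polynomial ring $S(V^w)$. Then
\[
\sum_\sigma c(\sigma)\,\langle\,\omega_\sigma(d\alpha)\,\sigma w\,\rangle=0\quad\text{in }\gr C .
\]
\end{lem}
\begin{proof}
We may take $\alpha=-v_1\cdots v_d\,dv$ with $v,v_1,\dots,v_d\in V^w$. As $v$ commutes with $w$, relation \eqref{rel} gives
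\[
[v,\,v_1\cdots v_dw]=\sum_\sigma c(\sigma)\sum_{j=1}^d\omega_\sigma(v,v_j)\,v_1\cdots v_{j-1}\,\sigma(v_{j+1})\cdots\sigma(v_d)\,\sigma w .
\]
The right hand side thus has class zero in $\gr_{d-1}C$. In the term indexed by $\sigma$ we may replace $\sigma(v_i)=\sigma w(v_i)$ by $v_i$, and this gives the formula.
\end{proof}

Let $A=\C[x,y]^\Gamma$ and $\mathcal V=zA[z]$, where $z$ is a new variable. For $k\ge1$ and a $\Gamma$-invariant polynomial $1$-form $\theta$ in $x$ and $y$, define an operator on $\mathcal V$ by
\[
D_{k,\theta}(z^jf)=z^{j+k}\,\frac{j\,f\,d\theta-k\,df\wedge\theta}{dx\wedge dy}\qquad(f\in A).
\]
Extend it to a derivation of the symmetric algebra $\Sym\mathcal V$, whose product we write as $\odot$. The next lemma is the key step.

\begin{lem}\label{lie}
If $N>r$, the part of $\Sym^r\mathcal V$ of degree $N$ in $z$ lies in the sum of the images of the $D_{k,\theta}$.
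\end{lem}
\begin{proof}
The sum of the images is graded both by degree in $z$ and by degree in $x,y$. Let $\phi$ be a linear form on $\Sym^r\mathcal V$ that kills this sum and is supported in a single bidegree $(N,d)$. We must show that $\phi=0$.

Let $\hat A=\C[[x,y]]^\Gamma$, and regard $\phi$ as a continuous symmetric $r$-linear form on $z\hat A[[z]]$. By continuity, for every $F\in z\hat A[[z]]$ and every formal invariant $1$-form $\theta$,
\[
\phi(D_{k,\theta}F,F,\dots,F)=0 .
\]
Suppose that $F=zf+O(z^2)$ with $f(0)\neq0$. Then
\[
D_{k,\theta}F=z^{k+1}f^{k+1}\,\frac{d(f^{-k}\theta)}{dx\wedge dy}+O(z^{k+2}).
\]
By the Poincar\'e lemma and averaging over $\Gamma$, the leading coefficient takes every value in $\hat A$ as $\theta$ varies. This holds for all $k\geq1$, so $\phi(G,F,\dots,F)=0$ for all $G\in z^2\hat A[[z]]$. Take $G=z\partial_zF-F$. Since $\phi$ has degree $N$ in $z$, we obtain $(N-r)\,\phi(F,\dots,F)=0$.

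Now $\phi(F,\dots,F)$ is a polynomial in finitely many coefficients of $F$, and it vanishes when $f(0)\ne0$. It therefore vanishes identically, and $\phi=0$ by polarisation.
\end{proof}

\begin{thm}\label{gen}
We have $H=Z\cdot\C W+[H,H]$.
\end{thm}
\begin{proof}
Let $Q\subset\gr C$ be the $S(V)^W$-submodule generated by the classes $\langle w\rangle$. By (H1) it suffices to show that $Q=\gr C$.

Call a cycle of $w\in W$ \emph{plain} if the product of its entries from $\Gamma$ is $1$, and \emph{twisted} otherwise. After conjugation we may assume that the plain cycles of $w$ are cycles of $S_n$, with supports $B_b$ of sizes $k_b$. Then $V^w$ is a sum of copies of $L$, one for each plain cycle, embedded by $u\mapsto u_{(b)}=k_b^{-1}\sum_{i\in B_b}u_i$. We use the subscript $(b)$ for functions and forms in the same way.

The diagonal copy of $\Gamma$ on $B_b$ centralises $w$. Hence $\gr C$ is spanned by the classes $\langle\prod_{b=1}^r(f_b)_{(b)}\,w\rangle$ with $f_b\in A$. Fix the product $w'$ of the twisted cycles, and let $N=\sum_b k_b$. These classes then define a linear map $\Psi$ on the part of $\Sym\mathcal V$ of degree $N$ in $z$:
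\[
\Psi(z^{k_1}f_1\odot\dots\odot z^{k_r}f_r)=\Big\langle\prod_b(f_b)_{(b)}\,w\Big\rangle .
\]
We prove by induction on $N$ that the image of $\Psi$ lies in $Q$, for every $w'$.

Take $w$ with twisted part $w'$ and plain cycles $B_0,\dots,B_r$ of sizes $k,k_1,\dots,k_r$ adding up to $N$. Apply Lemma \ref{firstorder} to $\alpha=\theta_{(0)}\prod_{b\ge1}(f_b)_{(b)}$. Each term of $d\alpha$ contains $dx_{(0)}$ or $dy_{(0)}$, so only reflections involving an index of $B_0$ can contribute. A transposition inside $B_0$ fixes $V^w$ and contributes nothing. Each of the following reflections makes the indices of $B_0$ lie in twisted cycles of $\sigma w$:
\begin{itemize}
\item $\gamma_i$ with $i\in B_0$;
\item $(ij)\gamma_i\gamma_j^{-1}$ with $i,j\in B_0$ and $\gamma\neq1$;
\item a reflection joining $B_0$ to a twisted cycle.
\end{itemize}
Their contributions lie in $Q$ by induction.

For each $b\geq1$ there remain $\ell kk_b$ reflections joining $B_0$ to $B_b$. The diagonal $\Gamma$ on $B_b$ fixes $w$ and $\alpha$, so in computing their contributions we may take $\sigma$ to be a transposition. Then $\sigma w$ has a plain cycle on $B_0\cup B_b$, we have $u_{(0)}\equiv u_{(b)}$ modulo $(1-\sigma w)V$, and
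\[
\omega_\sigma(u_{(0)},u'_{(0)})=\frac{\omega(u,u')}{2k^2},\qquad
\omega_\sigma(u_{(b)},u'_{(0)})=-\frac{\omega(u,u')}{2kk_b}.
\]
Summing over these reflections, we find
\[
\frac{\kappa\ell}{2k}\,\Psi\big(D_{k,\theta}(z^{k_1}f_1\odot\dots\odot z^{k_r}f_r)\big)\in Q .
\]

As $\kappa\neq0$, Lemma \ref{lie} leaves only the case in which all plain cycles have length one. After averaging, the class is then $\langle fw'\rangle$ with $f\in(A^{\otimes N})^{S_N}$. This ring is generated by the power sums $\sum_i g(x_i,y_i)$ with $g\in A$ and $g(0)=0$. So $f$ is congruent to an element of $S(V)^W$ modulo $(1-w')V$, and the class lies in $Q$. This also covers the case $N=0$.
\end{proof}

\begin{cor}\label{fibre}
Let $Z\to\Bbbk$ be a homomorphism to an algebraically closed field. The characters of the simple modules of $H\otimes_Z\Bbbk$ form a basis of its space of traces. In particular every trace on $H\otimes_Z\Bbbk$ vanishes on nilpotent elements.
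\end{cor}
\begin{proof}
The algebra $\C W$ is spanned by idempotents. By Theorem \ref{gen}, the cocentre of the finite dimensional algebra $H\otimes_Z\Bbbk$ is therefore spanned by classes of primitive idempotents. There is one such class for each simple module, and the characters are linearly independent.
\end{proof}

\section{The Calogero--Moser space and its leaves}

In this section we collect the geometry of $X$ that we need. The results are known, but we have to keep track of the subalgebra $P$.

Consider the cyclic quiver with vertex set $\Z/\ell\Z$. Its simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i<\ell$ and $\alpha_0=\delta-\epsilon_1+\epsilon_\ell$. Let $\Lambda_0$ be the fundamental weight at $0$. Given a dimension vector $v$ and $\zeta\in\C^{\Z/\ell\Z}$, consider maps $\mathsf x,\mathsf y$ of degrees $1,-1$ on $\bigoplus_i\C^{v_i}$, together with $\mathsf i:\C\to\C^{v_0}$ and $\mathsf j:\C^{v_0}\to\C$, such that $[\mathsf x,\mathsf y]+\mathsf{ij}=\zeta$. Their reduced affine quotient by $\prod_iGL_{v_i}$ is the quiver variety $\M_\zeta(v)$. Put
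\begin{equation}\label{zeta}
\zeta_i=\sum_{\gamma\ne1}c_\gamma\gamma^i-\frac{\kappa\ell}{2}\,\delta_{i,0}.
\end{equation}
Let $\pi:\Xt\to\M_\zeta(n\delta)$ be the projective symplectic resolution given by the stability condition $(1,\dots,1)$.

\begin{thm}[\cite{EG,BK,Lo}]\label{procesi}
There is a Poisson isomorphism $X\cong\M_\zeta(n\delta)$, which is filtered and induces the usual identification $S(V)^W\cong\C[\M_0(n\delta)]$, up to rescaling $x$ and $y$. There is a vector bundle $\mathcal P$ on $\Xt$ with $\End\mathcal P\cong H$ as $Z$-algebras, such that $\mathrm{RHom}(\mathcal P,-)$ is an equivalence from the bounded derived category of coherent sheaves on $\Xt$ to that of finitely generated right $H$-modules.
\end{thm}

The bundle is constructed for $c=0$ in \cite{BK}, and it is deformed over the whole parameter space in \cite[\S2.3]{Lo}. We use the specialisation at $t=0$ and $c$. It has no higher self-extensions, and it gives an equivalence by \cite[Proposition 2.2]{BK} because $H$ has finite global dimension.

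The grading $\deg x=1$, $\deg y=-1$ is generated on both sides by the Hamiltonian with symbol $\sum_ix_iy_i$, which is unique up to a constant. So the isomorphism preserves it. An element of filtration degree $d$ and weight $\pm d$ is determined by its symbol. Hence, up to rescaling, $\sum_ix_i^{k\ell}$ and $\sum_iy_i^{k\ell}$ correspond to the traces of $\mathsf x^{k\ell}$ and $\mathsf y^{k\ell}$ at any one vertex.

For $r\le n$ let $P_r$ be the algebra $P$ of the group $W_r$. Setting the last variables to zero gives surjections $P=P_n\to P_{n-1}\to\dots\to P_0=\C$. The following description of the leaves is essentially that of \cite{Mak,BMS}. We recall the argument in order to obtain the last sentence.

\begin{prop}\label{leaves}
The symplectic leaves $L_\lambda$ of $X$ are indexed by $\lambda\in\D_n$, and the closure of $L_\lambda$ is $X_\lambda=\bigcup_{\mu\ge\lambda}L_\mu$. Put $r=n-m(\lambda)$. There is an isomorphism $\C[X_\lambda]\cong Z_{c'}(W_r)$ for some parameter $c'$. Up to rescaling $x$ and $y$, it identifies $P\to\C[X_\lambda]$ with $P\to P_r\subset Z_{c'}(W_r)$.
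\end{prop}
\begin{proof}
We have $\zeta\cdot\delta=-\kappa\ell/2\ne0$. By \eqref{param} the affine roots orthogonal to $\zeta$ are the $\hat\beta=\beta+(s,\beta)\delta$, where $\beta=\epsilon_i-\epsilon_j$ and $i,j$ are linked. By \cite[Theorem 7.4]{CBH} there is exactly one finite dimensional simple unframed representation $S_\beta$ for each simple root $\beta$ of Section 2, and it has dimension vector $\hat\beta$.

A point of $X$ is therefore a semisimple representation $S\oplus\bigoplus_\beta S_\beta^{\oplus n_\beta}$, with $S$ simple and framed. Put $\lambda=s+\sum n_\beta\beta$, and let $v=n\delta-\sum n_\beta\hat\beta$ be the dimension vector of $S$. A direct calculation gives
\begin{equation}\label{pairing}
(\Lambda_0-v,\hat\beta)=(\lambda,\beta),\qquad v_0-\tfrac12(v,v)=n-m(\lambda).
\end{equation}
These numbers are $\dim\mathrm{Ext}^1(S,S_\beta)$ and $\frac12\dim\mathrm{Ext}^1(S,S)$, so $\lambda\in\D_n$. The leaves are the non-empty loci $L_\lambda$ on which $\lambda$ is constant \cite{Mak,BMS}.

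Conversely, fix $\lambda\in\D_n$ and define $n_\beta$ and $v$ as above. If $\Lambda_0-v$ is not dominant, choose $i$ with $(\Lambda_0-v,\alpha_i)<0$. By \eqref{pairing}, $\Lambda_0-v$ is non-negative on the positive roots orthogonal to $\zeta$, so $\zeta_i\ne0$. Reflecting both $\Lambda_0-v$ and $\zeta$ at $i$ preserves this property. After finitely many steps we reach a dominant weight, which is $\Lambda_0-r\delta$ by \eqref{pairing}. The reflection functors \cite[\S5]{CBH}, \cite[\S2]{CB1} then give $\M_\zeta(v)\cong\M_{\zeta'}(r\delta)$. This is a Calogero--Moser space of $W_r$, so it is irreducible of dimension $2r$.

Adding $\bigoplus S_\beta^{\oplus n_\beta}$ defines a morphism $\M_\zeta(v)\to X$ with image $\bigcup_{\mu\ge\lambda}L_\mu$. It is a closed embedding, because the coordinate rings are generated by traces of cycles and these are only shifted by constants. Since $m$ is strictly increasing, $L_\lambda$ is dense in the image.

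It remains to follow the traces of $\mathsf x^{k\ell}$ and $\mathsf y^{k\ell}$. They vanish on $S_\beta$, whose isomorphism class is fixed by $(\mathsf x,\mathsf y)\mapsto(t\mathsf x,t^{-1}\mathsf y)$. Up to signs, a reflection functor at $i$ changes the matrix of paths of length two through $i$ by a scalar matrix. The paths $\mathsf x^2$ and $\mathsf y^2$ are off-diagonal entries of this matrix. Hence $\mathsf x^\ell$ and $\mathsf y^\ell$, based at a vertex other than $i$, are unchanged up to sign.
\end{proof}

We now turn to the local structure. For a composition $\mathbf d=(d_1,\dots,d_k)$ of $d$, let $\Fl=\Fl(\mathbf d)$ be the variety of flags $0=F_0\subset\dots\subset F_k=\C^d$ with $\dim F_i/F_{i-1}=d_i$. Then
\[
T^*\Fl=\{(F_\bullet,\xi)\in\Fl\times\mathfrak{gl}_d\mid \xi F_i\subset F_{i-1}\text{ for all }i\}.
\]
Let $O_\nu\subset\mathfrak{gl}_d$ be the nilpotent orbit of Jordan type $\nu$. Let $\widetilde\Sigma(\mathbf d,\nu)\subset T^*\Fl$ be the preimage of the Slodowy slice at a point of $O_\nu$, and let $\Sigma(\mathbf d,\nu)$ be its image in $\mathfrak{gl}_d$.

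\begin{thm}[\cite{CB2,BLo,BMS,Maf}]\label{local}
Near a point $p\in L_\lambda$, the map $\pi$ is analytically isomorphic to
\[
\C^{2r}\times\prod_J\widetilde\Sigma(\mathbf d^J,\nu^J)\longrightarrow\C^{2r}\times\prod_J\Sigma(\mathbf d^J,\nu^J)
\]
near the base point, where $r=n-m(\lambda)$ and $\mathbf d^J,\nu^J$ are as in \eqref{dnu}.
\end{thm}

Indeed, the \'etale slice theorem \cite[\S4]{CB2}, see also \cite[\S2.1.6]{BLo}, replaces $\pi$ by the corresponding map for the Ext-quiver of $p$. By \eqref{pairing} this is the product of $\C^{2r}$ with the quiver varieties of finite type $A$ of highest weight $\lambda$ and weight $s$. Maffei's theorem \cite{Maf} identifies these with the varieties above.

Write $\xi_J$ for the matrix-valued functions near $p$ given by Theorem \ref{local}.

\begin{lem}\label{germs}
For each $J$ let $O_{\mu^J}$ be an orbit in the image of $T^*\Fl(\mathbf d^J)$. Near $p$, the analytic subspace $\bigcap_J\xi_J^{-1}(\overline O_{\mu^J})$ is either empty or equal to the reduced subspace $X_\mu$ for some $\mu\le\lambda$.
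\end{lem}
\begin{proof}
The orbit closures are normal \cite{KP}, and the Slodowy slice is transverse to all orbits. So the subspace is reduced and normal. If it contains $p$, it is the closure of a leaf of the local model. On a Poisson variety with finitely many leaves, the leaf closures are the irreducible components of the variety and of its iterated singular loci \cite[\S3.7]{BG2}. These loci are preserved by analytic isomorphisms. Finally each $X_\mu$ is normal by Proposition \ref{leaves}, so its germ at $p$ is irreducible.
\end{proof}

\section{Nilpotent orbits, Spaltenstein varieties and Hodge cohomology}

Here we find the relations that will hold in the cocentre. Fix $\Fl=\Fl(\mathbf d)$, with tautological bundles $E_i=F_i/F_{i-1}$. For a non-empty set $K\subset\{1,\dots,k\}$ let $\rho=\sum_{i\notin K}d_i$, and put
\[
g_{K,j}=c_{\rho-j}\Big(\bigoplus_{i\notin K}E_i\Big)\in H^*(\Fl)\qquad(j\ge0).
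\]
For a partition $\nu$ of $d$, the \emph{Spaltenstein variety} $\Fl_\nu$ is the fibre of $T^*\Fl$ over a point $\xi\in O_\nu$. Write $\rk_j(\nu)=\sum_i\max(\nu_i-j,0)$ for the rank of $\xi^j$. In the dominance order, $\nu\le\mu$ if and only if $\rk_j(\nu)\le\rk_j(\mu)$ for all $j$. The rank function of the join $\nu\vee\mu$ is the maximum of the two rank functions. We use the following two presentations.

\begin{thm}[Brundan--Ostrik \cite{BO}]\label{BO}
The variety $\Fl_\nu$ has a paving by $M(\mathbf d,\nu)$ affine spaces. The restriction $H^*(\Fl)\to H^*(\Fl_\nu)$ is surjective. Its kernel $T_\nu$ is the ideal generated by the $g_{K,j}$ with $j<\rk_{|K|}(\nu)$.
\end{thm}

When $\Fl_\nu$ is empty, one of these generators equals $1$.

\begin{thm}[Weyman \cite{We}]\label{weyman}
The ideal of $\overline O_\mu$ in the coordinate ring of the nilpotent cone is generated by the coefficients of $t^{-b}$ in the $i\times i$ minors of $(t-\xi)^{-1}$, for $i\geq1$ and $\mu_1+\dots+\mu_i<b\le d$.
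\end{thm}

This is usually stated for the complementary minors of $t-\xi$, which differ from ours by the factor $\pm t^{d}$.

\begin{lem}\label{basis}
There is a basis $\mathbf B$ of $H^*(\Fl)$, and a partition $\mu(\beta)$ for each $\beta\in\mathbf B$, such that every $T_\nu$ is spanned by the $\beta$ with $\nu\not\le\mu(\beta)$.
\end{lem}
\begin{proof}
For the complete flag variety $\mathcal B$, the quotients $H^*(\mathcal B_\nu)$ are the Garsia--Procesi modules. Blasiak \cite{Bl} constructs a canonical basis of the coinvariant algebra $H^*(\mathcal B)$ such that each of them is the quotient by the span of a subset of the basis. The kernels therefore generate a distributive lattice of subspaces.

In general let $\Delta\in H^*(\mathcal B)$ be the product of the positive roots of the Young subgroup $S_{\mathbf d}$. Multiplication by $\Delta$ identifies $H^*(\Fl)$ with the $S_{\mathbf d}$-anti-invariants of $H^*(\mathcal B)$. Up to sign, $\Delta$ is the Euler class of the bundle of strictly triangular endomorphisms of the $E_i$. On $\mathcal B_\nu$ the element $\xi$ gives a section of this bundle, which vanishes exactly over $\Fl_\nu$. Hence $\Delta T_\nu$ restricts to zero on $\mathcal B_\nu$, and $H^*(\Fl_\nu)$ surjects onto the anti-invariants of $H^*(\mathcal B_\nu)\cong\mathrm{Ind}_{S_\nu}^{S_d}\C$. Both spaces have dimension $M(\mathbf d,\nu)$. So $\Delta T_\nu$ is the anti-invariant part of the kernel for $\mathcal B_\nu$.

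Taking anti-invariants commutes with sums and intersections. Thus the $T_\nu$ generate a distributive lattice, and there is a basis $\mathbf B$ such that each $T_\nu$ is spanned by a subset of $\mathbf B$. By Theorem \ref{BO}, $T_{(1^d)}=0$ and $T_{\nu\vee\mu}=T_\nu+T_\mu$. For $\beta\in\mathbf B$ the set $\{\nu\mid\beta\notin T_\nu\}$ is therefore a non-empty lower set closed under joins. Let $\mu(\beta)$ be its largest element.
\end{proof}

Let $R=\bigoplus_qH^q(T^*\Fl,\Omega^q)$, computed in the analytic topology. This is a commutative algebra over the functions on the nilpotent cone. By pull-back it is also an algebra over $H^*(\Fl)=\bigoplus_qH^q(\Fl,\Omega^q)$. The next lemma links the two presentations above.

\begin{lem}\label{key}
Let $f$ be the coefficient of $t^{-b}$ in an $i\times i$ minor of $(t-\xi)^{-1}$. If $b>i|K|+j$, then $f\,g_{K,j}=0$ in $R$.
\end{lem}
\begin{proof}
We first factor $\xi^{|K|}$ through a smaller bundle. Suppose that a vector bundle $E$ has a flag of subbundles $F_\bullet$ and an endomorphism $\xi$ with $\xi F_q\subset F_{q-1}$ for all $q$. For an index $p$ put
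\[
E'=(E\oplus F_{p-1})/\{(y,-\xi y)\mid y\in F_p\},
\]
and define
\[
u(x)=[x,0],\qquad v[x,y]=\xi x+y,\qquad \xi'[x,y]=[\xi x,\xi y].
\]
Then $vu=\xi$ and $\xi'u=u\xi$. The subbundles $[0,F_q]$ for $q<p$ and $[F_q,F_{p-1}]$ for $q>p$ form a flag of $E'$ which $\xi'$ strictly lowers. Its subquotients are those of $E$ with the $p$th omitted. Repeating this for all $p\in K$, we obtain a bundle $E$ on $T^*\Fl$ of rank $\rho$, filtered with subquotients $E_q$ for $q\notin K$. It comes with a strictly triangular endomorphism $\xi'$ and maps $u:\OO^d\to E$ and $v:E\to\OO^d$ such that
\[
\xi'u=u\xi,\qquad vu=\xi^{|K|}.
\]

Let $\mathrm{at}\in H^1(\Omega^1\otimes\End E)$ be the Atiyah class, normalised so that its characteristic coefficients are the Chern classes. Represent it by the $(1,1)$-part of the curvature of a connection that is compatible with the holomorphic structure and preserves the flag. Put $G=t-\xi'+\mathrm{at}$. Its entries are even forms, so they commute, and $G$ is invertible as a series in $t^{-1}$. As $G$ is block triangular, in $R[t]$ we have
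\[
\det G=\sum_jg_{K,j}\,t^j .
\]
Atiyah classes commute with holomorphic bundle maps and vanish for trivial bundles. So in cohomology $Gu=u(t-\xi)$, and therefore
\[
vG^{-1}u=\xi^{|K|}(t-\xi)^{-1}.
\]

By Jacobi's formula for the minors of an inverse, $\det G\cdot\bigwedge^q(G^{-1})$ is a polynomial in $t$ for each $q$. Compose it with $\bigwedge^qu$ and $\bigwedge^qv$. Exterior powers are well defined on cohomology classes, being summands of tensor powers. We conclude that $\det G\cdot\psi(t)\in R[t]$ for every minor $\psi$, of any size, of $\xi^{|K|}(t-\xi)^{-1}$. The coefficients of $\psi$ are functions, whereas the $g_{K,j}$ lie in different cohomological degrees. Hence, for each $j$,
\begin{equation}\label{pole}
g_{K,j}\,t^j\,\psi(t)\in R[t].
\end{equation}

Finally, $t^{|K|}(t-\xi)^{-1}$ is the sum of $\xi^{|K|}(t-\xi)^{-1}$ and a matrix polynomial in $t$. If $\chi$ is an $i\times i$ minor of $(t-\xi)^{-1}$, then $t^{i|K|}\chi$ is therefore a combination of the minors $\psi$, including $\psi=1$, with coefficients polynomial in $t$. By \eqref{pole}, $g_{K,j}\,t^{i|K|+j}\chi(t)\in R[t]$, which is the claim.
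\end{proof}

\begin{prop}\label{ann}
For each $\beta\in\mathbf B$, the ideal of $\overline O_{\mu(\beta)}$ annihilates the image of $\beta$ in $R$.
\end{prop}
\begin{proof}
Put $\mu=\mu(\beta)$ and let $f$ be one of the generators in Theorem \ref{weyman}, with $\mu_1+\dots+\mu_i<b\le d$. Then $b>i$. Let $\nu$ be the partition of $d$ whose first $i$ parts have sum $b$ and differ by at most one, and whose other parts equal $1$. Then $\nu\not\le\mu$, so $\beta\in T_\nu$. For $q\ge1$ we have $\rk_q(\nu)=\max(b-iq,0)$. Thus $T_\nu$ is generated by the $g_{K,j}$ with $b>i|K|+j$, and $f$ annihilates these by Lemma \ref{key}.
\end{proof}

\section{Calculating the cocentre}

We now combine the generators of Section 4 with the relations of Section 6. Consider the coherent analytic sheaf $\R=\bigoplus_qR^q\pi_*\Omega^q_{\Xt}$ on $X$.

\begin{lem}\label{hodge}
Let $p\in L_\lambda$.
\begin{enumerate}
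\item The sheaf $\R$ is the analytification of $C$. It is generated by Chern characters of vector bundles on $\Xt$.
\item If a polynomial in the Chern classes of holomorphic vector bundles defined near $\pi^{-1}(p)$ vanishes in $H^*(\pi^{-1}(p))$, then it vanishes in the stalk $\R_p$.
\item The fibre of $\R$ at $p$ has dimension $\dim H^*(\pi^{-1}(p))=N(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Theorem \ref{procesi}, derived invariance of Hochschild homology \cite{Ke} and the Hochschild--Kostant--Rosenberg isomorphism, there are $Z$-linear isomorphisms
\begin{equation}\label{hkr}
HH_k(H)\cong\bigoplus_{i-j=k}H^j(\Xt,\Omega^i).
\end{equation}
For $k=0$ the class of an idempotent goes to the Chern character of the corresponding summand of $\mathcal P$. This is \cite[Theorem 4.5]{Ca} for projective varieties. It extends to $\Xt$ by naturality, since any bundle on $\Xt$ is pulled back from a product of Grassmannians. Now apply Theorem \ref{gen}, and GAGA for the projective morphism $\pi$.

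(2) Taking $k<0$ in \eqref{hkr} gives $R^j\pi_*\Omega^i=0$ for $j>i$. Let $U$ be a Stein neighbourhood of $p$. On $\pi^{-1}(U)$ the truncated de Rham complex $\Omega^{<q}$ then has no hypercohomology in degrees $\ge2q-1$. We obtain a map
\[
H^{2q}(\pi^{-1}(U))\cong\mathbb H^{2q}(\pi^{-1}(U),\Omega^{\ge q})\longrightarrow H^q(\pi^{-1}(U),\Omega^q),
\]
which takes the de Rham class of a closed $(q,q)$-form to its Dolbeault class. Products of Chern forms are of this kind. As $\pi$ is proper, a class that vanishes on $\pi^{-1}(p)$ vanishes on $\pi^{-1}(U)$ for small $U$.

(3) By Corollary \ref{fibre} the dimension of the fibre is the number of simple modules with central character $p$. The equivalence of Theorem \ref{procesi} is $Z$-linear, so this number is the rank of the Grothendieck group of coherent sheaves on $\pi^{-1}(p)$. By Theorems \ref{local} and \ref{BO}, this variety is paved by $N(\lambda)$ affine spaces.
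\end{proof}

\begin{thm}\label{cocentre}
Every point of $X$ has an analytic neighbourhood on which
\[
\R\cong\bigoplus_{\mu\in\D_n}\OO_{X_\mu}^{\oplus a(\mu)} .
\]
\end{thm}
\begin{proof}
Let $p\in L_\lambda$, and let $U$ be a neighbourhood as in Theorem \ref{local}, which we shrink when necessary. There are maps $\pi^{-1}(U)\to T^*\Fl(\mathbf d^J)$ covering the $\xi_J$. Take the bases of Lemma \ref{basis}. Each product $\beta=\prod_J\beta_J$ of basis elements pulls back to a section of $\R$ over $U$. By Proposition \ref{ann}, this section is annihilated by the ideal of
\[
U_\beta=\bigcap_J\xi_J^{-1}\big(\overline O_{\mu(\beta_J)}\big).
\]
These sections thus define a morphism
\[
\Theta:\bigoplus_\beta\OO_{U_\beta}\longrightarrow\R|_U .
\]

By Theorem \ref{BO} the $\beta$ span $H^*(\pi^{-1}(p))$. By Lemma \ref{hodge}(2), the Chern character of any bundle on $\Xt$ is then a linear combination of them in $\R_p$. So $\Theta$ is surjective near $p$, by Lemma \ref{hodge}(1).

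Let $q\in U$. The fibre at $q$ of the source of $\Theta$ has a basis indexed by those $\beta$ for which each $\xi_J(q)$ has Jordan type at most $\mu(\beta_J)$. By Lemma \ref{basis} their number is $\dim H^*(\pi^{-1}(q))$. By Lemma \ref{hodge}(3), $\Theta$ is therefore bijective on every fibre. A section of its kernel is then a tuple of functions on the spaces $U_\beta$ that vanish at every point. These spaces are reduced by Lemma \ref{germs}, so $\Theta$ is an isomorphism.

By the same lemma, each non-empty $U_\beta$ is $X_\mu\cap U$ for some $\mu\le\lambda$. Let $a'(\mu)$ be the number of times that $\mu$ occurs. Taking the fibre at a point of $L_\mu\cap U$ gives $\sum_{\mu'\le\mu}a'(\mu')=N(\mu)$ for every $\mu\le\lambda$. Hence $a'(\mu)=a(\mu)$ by Definition \ref{atoms}. The remaining $X_\mu$ do not contain $p$.
\end{proof}

\begin{cor}\label{density}
An element of $H$ lies in $[H,H]$ if and only if its trace vanishes on every simple $H$-module.
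\end{cor}
\begin{proof}
If all these traces of $g$ vanish, then $[g]$ vanishes in every fibre of $\R$, by Corollary \ref{fibre}. The $X_\mu$ are reduced, so Theorem \ref{cocentre} gives $[g]=0$. The converse is clear.
\end{proof}

\section{Presentation of the centre}

It remains to return from the cocentre to the centre and to find the multiplication. Let $\hat P_r$ be the completion of $P_r$ at the origin, and put $\hat P=\hat P_n$. The ring $Z\otimes_P\hat P$ is the product of the completions of $Z$ at the finitely many points over the origin. For $\kappa\ne0$, taking torsion submodules in Theorem \ref{cocentre} therefore gives an isomorphism of $Z\otimes_P\hat P$-modules
\begin{equation}\label{completed}
C'\otimes_P\hat P\cong\bigoplus_{\lambda\in\D_n\setminus\{s\}}\big(\C[X_\lambda]\otimes_P\hat P\big)^{\oplus a(\lambda)} .
\end{equation}

\begin{lem}\label{square}
If $\kappa\neq0$ then $\n^2=0$.
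\end{lem}
\begin{proof}
Let $M_r$ be the sum of the terms of \eqref{completed} with $n-m(\lambda)=r$. By Proposition \ref{leaves} it is a free $\hat P_r$-module, so every linear form on $M_r/P_+M_r$ lifts to a $\hat P$-linear map $M_r\to\hat P_r$. By Proposition \ref{dual}, $\n$ is then spanned by the images of the elements $z\in\n(\hat P_r)$, for $r<n$, such that $\tau(z\,\cdot)$ factors through $M_r$.

Take two such elements $z\in\n(\hat P_r)$ and $z'\in\n(\hat P_{r'})$ with $r\le r'$, and replace $z'$ by its image in $\n(\hat P_r)$. Let $\Bbbk$ be an algebraic closure of the fraction field of $\hat P_r$. As $H$ is free over $P$, it suffices to prove that $zz'=0$ in $H\otimes_P\Bbbk$.

If $n-m(\lambda)=r$, then $\C[X_\lambda]$ is a domain that is finite and free over $P_r$. So $\C[X_\lambda]\otimes_P\Bbbk$ is a product of copies of $\Bbbk$. Hence $\tau(z\,\cdot)$ is a sum of traces, each factoring through $H\otimes_Z\Bbbk$ for some homomorphism $Z\to\Bbbk$. By Corollary \ref{fibre} it vanishes on nilpotent elements.

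On the other hand, (H1) and (H3) show that $e$ is non-zero in every block of $H\otimes_P\Bbbk$. A central element of a block is either invertible or nilpotent, and $z'e=0$. So $z'$ is nilpotent. Thus $\tau(zz'g)=0$ for all $g\in H\otimes_P\Bbbk$, and $zz'=0$ by (H2).
\end{proof}

\begin{thm}\label{main}
If $\kappa\neq0$ there is an isomorphism of $\Zb$-algebras
\[
Z(\Hb_c(W_n))\cong
\frac{\Zb\,[\,u_{\lambda,i}\mid \lambda\in\D_n\setminus\{s\},\ 1\le i\le a(\lambda)\,]}
{(\,I_\lambda u_{\lambda,i},\ u_{\lambda,i}u_{\mu,j}\,)} ,
\]
where the relations include all products of two generators, equal or not. For each $\lambda$ we have $\Zb/I_\lambda\Zb\cong\Zb_{c'}(W_{n-m(\lambda)})$, with $c'$ as in Proposition \ref{leaves}.
\end{thm}
\begin{proof}
The last statement follows from Proposition \ref{leaves}. Proposition \ref{dual}, applied to the smaller group, then shows that $\Zb/I_\lambda\Zb$ is isomorphic to its dual. Applying the same proposition to $W_n$ and using \eqref{completed}, we obtain $Z(\Hb)=\Zb\oplus\n$ and
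\[
\n\cong(C'/P_+C')^*\cong\bigoplus_{\lambda\in\D_n\setminus\{s\}}(\Zb/I_\lambda\Zb)^{\oplus a(\lambda)} .
\]
Let the $u_{\lambda,i}$ be generators of these summands. Their products vanish by Lemma \ref{square}.
\end{proof}

We can now count dimensions, and here the case $\kappa=0$ can be included.

\begin{thm}\label{dim}
Let $E(q)=\sum_{r\ge0}\ell^rr!\,q^r$, and let $\ell-k$ be the number of distinct entries of $h$. Then
\[
\sum_{n\ge0}\dim Z(\Hb_c(W_n))\,q^n=
\begin{cases}
E(q)\sum_{\lambda\in\D}a(\lambda)q^{m(\lambda)}&\text{if }\kappa\ne0,\\[2pt]
E\big(\tfrac{q}{1-q}\big)\prod_{j\ge1}(1-q^j)^{-k}&\text{if }\kappa=0.
\end{cases}
\]
\end{thm}
\begin{proof}
For $\kappa\ne0$ this follows from Theorem \ref{main}, since $\dim\Zb_{c'}(W_r)=\ell^rr!$.

Let $\kappa=0$. By (H2) we must find $\dim C/P_+C$. We have $H=H_1^{\otimes n}\rtimes S_n$, where $H_1=H_c(W_1)$. Write $Z_1$ and $C_1$ for the centre and cocentre of $H_1$. The algebra $H_1$ does not involve $\kappa$, so we may compute $C_1$ with a general non-zero value of $\kappa$. By Lemma \ref{split}, Theorem \ref{cocentre} and Example \ref{ex1}, we have $C_1=Z_1\oplus\C^k$, where $x^\ell$ and $y^\ell$ annihilate $\C^k$.

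Multiplying around each cycle of a permutation identifies $C$ with the sum, over partitions $\mu\vdash n$, of the $\mathrm{Aut}(\mu)$-invariants in the tensor product of one copy of $C_1$ for each part. Here $\mathrm{Aut}(\mu)$ permutes equal parts. Separating the parts that carry $\C^k$ from those that carry $Z_1$ gives
\[
C\cong\bigoplus(Z_1^{\otimes r})^{\mathrm{Aut}(\mu)}
\]
as $P$-modules. The sum runs over the pairs of total size $n$ that consist of a $k$-multipartition and a partition $\mu=(\mu_1,\dots,\mu_r)$. The power sum $\sum_ix_i^{j\ell}$ acts on such a summand as $p_j=\sum_{b=1}^r\mu_bx_b^{j\ell}$, and likewise for $y$.

Since the $\mu_b$ are positive, a Vandermonde determinant shows that $p_1,\dots,p_r$ have no common zero but the origin. Hence $\C[x_1^\ell,\dots,x_r^\ell]$ is free of rank $r!$ over $\C[p_1,\dots,p_r]$. For $j>r$ we have $p_j=\sum_{i=1}^r(-1)^{i-1}e_i\,p_{j-i}$, where the $e_i$ are the elementary symmetric functions of the $x_b^\ell$. So only $p_1,\dots,p_r$ and their analogues in $y$ are needed to form the quotient by $P_+$.

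The domain $Z_1^{\otimes r}$ is free of rank $\ell^r(r!)^2$ over these $2r$ elements, and $\mathrm{Aut}(\mu)$ acts on it faithfully. The invariants are therefore projective of rank $\ell^r(r!)^2/|\mathrm{Aut}(\mu)|$, and this is the contribution of the summand to $\dim C/P_+C$. Finally, the sum of $q^{|\mu|}\,r!/|\mathrm{Aut}(\mu)|$ over partitions with $r$ parts is $q^r/(1-q)^r$, and $k$-multipartitions have generating function $\prod_j(1-q^j)^{-k}$.
\end{proof}

We end with the Weyl groups of type $B$.

\begin{example}
Let $\ell=2$ and $\kappa\ne0$, so that $s_1-s_2=-c_{-1}/\kappa$. If this is not an integer, then $\D=\{s\}$ and the centre is $\Zb$. If it equals $\pm b$ with $b\in\Z_{\ge0}$, then Example \ref{exB} gives
\[
\dim Z(\Hb_c(B_n))=2^nn!+\sum_{\substack{k\ge1\\ k(k+b)\le n}}
\left[\binom{b+2k}{k}-\binom{b+2k-2}{k-1}\right]2^{\,n-k(k+b)}\,\big(n-k(k+b)\big)! .
\]
For $B_6$ with equal parameters this is $46080+2\cdot384+7=46855$.

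For $B_2$ with $c_{-1}=0$ it is $8+2=10$. The diagram automorphism of $B_2$ turns this parameter into one with $\kappa=0$ and $c_{-1}\neq0$. The second formula of Theorem \ref{dim} gives $10$ there too, as it must.
\end{example}

\begin{example}
Take $B_2$ with equal parameters. Then $\D_2=\{s,\lambda^1\}$ and $a(\lambda^1)=2$. The leaf $L_{\lambda^1}$ is a point $p$. By Theorem \ref{local}, near $p$ the space $X$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_3$, which has embedding dimension $8$.

The local factors of $\Zb$ have dimensions $1$, $1$ and $6$ \cite{BR}, the last being supported at $p$. Since $P_+$ has four generators, this factor has embedding dimension at least $4$. It is Gorenstein by Proposition \ref{dual}. Its Hilbert function is therefore $(1,4,1)$, and its multiplication is given by a non-degenerate quadratic form. Theorem \ref{main} now gives
\[
Z(\Hb_c(B_2))\cong\C\oplus\C\oplus
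\frac{\C[f_1,f_2,f_3,f_4,u_1,u_2]}{\big(f_if_j,\ f_i^2-f_j^2\ (i\ne j),\ \ f_iu_k,\ \ u_ku_{k'}\big)} .
\]
\end{example}

\end{document}
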